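\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title[A short proof of a theorem on contractive multipliers]{A short proof of the Brevig--Ortega-Cerd\`a--Seip theorem on contractive idempotent multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brevig, Ortega-Cerd\`a, and Seip determined the triples $(p,d,k)$ for which every $k$-dimensional set of frequencies that defines a contractive projection on $H^p(\mathbb{T}^d)$ is the intersection of $\mathbb{N}_0^d$ with a coset in $\mathbb{Z}^d$. We give a short and self-contained proof of the whole theorem. The two difficult cases are $k=2$ and $d=k=3$. We settle the first by a halving argument and an exchange lemma for four coplanar points, and the second by maximizing an affine function on a finite set.
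\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to explain, by elementary convexity, why the description of the contractive idempotent Fourier multipliers on $H^p(\mathbb{T}^d)$ changes with the dimension when $p$ is an even integer. This phenomenon was discovered by Brevig, Ortega-Cerd\`a, and Seip \cite{BOS}, whose terminology we adopt.

Let $m_d$ be normalized Haar measure on $\mathbb{T}^d$, and put $\mathbb{N}_0:=\{0,1,2,\ldots\}$. For $1\leq p\leq\infty$, the space $H^p(\mathbb{T}^d)$ consists of the functions in $L^p(\mathbb{T}^d)$ with all their frequencies in $\mathbb{N}_0^d$. A non-empty subset $\Gamma$ of $\mathbb{N}_0^d$ is a \emph{contractive projection set for} $H^p(\mathbb{T}^d)$ if
\[P_\Gamma f(z):=\sum_{\alpha\in\Gamma}\widehat{f}(\alpha)z^\alpha\]
defines a contraction on this space. The \emph{dimension} of $\Gamma$ is that of its affine span.

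The smallest coset in $\mathbb{Z}^d$ containing $\Gamma$ is denoted by $\Lambda(\Gamma)$. Its elements are the integer combinations of points of $\Gamma$ with coefficients summing to $1$, that is, the points
\begin{equation}\label{eq:rep}
\lambda=\alpha_0+\sum_{j=1}^n(\alpha_j-\beta_j),\qquad \alpha_0,\ldots,\alpha_n,\beta_1,\ldots,\beta_n\in\Gamma,
\end{equation}
where $n\geq0$ and repetitions are allowed. We call $\Gamma$ \emph{full} if it is the intersection of $\mathbb{N}_0^d$ with a coset or, equivalently, if $\Gamma=\Lambda(\Gamma)\cap\mathbb{N}_0^d$. For $L^p(\mathbb{T}^d)$ with $p\neq2$, it follows from work of Rudin \cite{Rudin} and And\^o \cite{Ando} that the cosets are the only sets of frequencies that give contractive projections. This suggests the following notion.

\begin{definition}
For $1\leq k\leq d$, the space $H^p(\mathbb{T}^d)$ has the \emph{contractive restriction property of dimension $k$} if all its $k$-dimensional contractive projection sets are full.
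\end{definition}

The result to be proved is \cite[Thm.~1.2]{BOS}.

\begin{theorem}[Brevig, Ortega-Cerd\`a, Seip]\label{thm:main}
Let $1\leq p\leq\infty$ and $1\leq k\leq d$. A necessary and sufficient condition for $H^p(\mathbb{T}^d)$ to have the contractive restriction property of dimension $k$ is that
\begin{enumerate}
\item[(a)] $p\neq2$, when $k=1$ or $d=2$;
\item[(b)] $p\neq2,4$, when $k=2$ and $d\geq3$, or when $d=k=3$;
\item[(c)] $p$ is not an even integer, when $k\geq3$ and $d\geq4$.
\end{enumerate}
\end{theorem}

As in \cite{BOS}, the problem is converted into one about lattice points by restricting the length of the sum in \eqref{eq:rep}.

\begin{definition}
Fix $n\geq0$. A non-empty subset $\Gamma$ of $\mathbb{N}_0^d$ is \emph{$n$-closed} if it contains every point of $\mathbb{N}_0^d$ that has a representation \eqref{eq:rep} with this value of $n$.
\end{definition}

Every set is $0$-closed, an $(n+1)$-closed set is $n$-closed, and a set is full precisely when it is $n$-closed for every $n$. The analytic part of the argument is the next statement, which is also due to Brevig, Ortega-Cerd\`a, and Seip. Its second half is a form of \cite[Thm.~1.3]{BOS}.

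\begin{theorem}\label{thm:analytic}
Let $1\leq p\leq\infty$.
\begin{enumerate}
\item[(a)] If $p$ is not an even integer, then every contractive projection set for $H^p(\mathbb{T}^d)$ is full.
\item[(b)] If $p=2(n+1)$ with $n$ in $\mathbb{N}_0$, then the contractive projection sets for $H^p(\mathbb{T}^d)$ are exactly the $n$-closed sets.
\end{enumerate}
\end{theorem}

Fu, Guo, and Li have since shown that, for finite $p\geq 1$ other than the even integers, a contractive projection on a subspace of $L^p$ of a probability space is the restriction of a conditional expectation as soon as it fixes the constants \cite[Thm.~1.6]{FGL1}. They have also found the contractive projection sets for $0<p<1$ \cite{FGL2}. The real difficulty in Theorem~\ref{thm:main}, however, lies in its geometric part, for which we know of no earlier proof besides that in \cite{BOS}.

\begin{theorem}\label{thm:geometric}
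Let $\Gamma$ be a $k$-dimensional subset of $\mathbb{N}_0^d$.
\begin{enumerate}
\item[(a)] If $\Gamma$ is $1$-closed, and $k=1$ or $d=k=2$, then $\Gamma$ is full.
\item[(b)] If $\Gamma$ is $2$-closed, and $k=2$ or $d=k=3$, then $\Gamma$ is full.
\end{enumerate}
\end{theorem}

Part (b) is established in \cite[Sec.~3.4--3.5]{BOS} by constructing chains of points of the form \eqref{eq:rep}. This calls for a detailed study of fractional parts when $k=2$, and for an iteration through seven families of sign patterns when $d=k=3$. Our contribution is to dispense with both constructions. When $k=2$, we show that $\Lambda(\Gamma)$ is generated by three points of $\Gamma$, and we argue by induction, roughly halving the coefficients of a combination of these points. When $d=k=3$, we observe that it is enough to prove that $\Gamma$ is infinite, and this follows from a single extremal argument.

The paper has two further sections. Section~\ref{sec:infty} disposes of $p=\infty$, and Section~\ref{sec:finite} treats all finite $p$. Ideas and examples taken from earlier work are identified where they occur, and all of them come with complete proofs.

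\section{Contractive projection sets for \texorpdfstring{$H^\infty(\mathbb{T}^d)$}{Hinfty(Td)}}\label{sec:infty}

This case is handled in \cite[Lem.~2.5]{BOS} by estimating explicit polynomials. We adapt instead the classical argument for idempotent measures of norm one (see \cite[Sec.~3.2.4]{Rudin}).

\begin{proof}[Proof of Theorem~\ref{thm:analytic} for $p=\infty$]
Let $\Gamma$ be a contractive projection set. The functional $f\mapsto P_\Gamma f(1,\ldots,1)$ has norm at most $1$ on the analytic polynomials with the supremum norm. By the Hahn--Banach and Riesz representation theorems, there is a measure $\mu$ on $\mathbb{T}^d$ with $\|\mu\|\leq1$ and
\[\int_{\mathbb{T}^d}z^\alpha\,d\mu(z)=\mathbf{1}_\Gamma(\alpha),\qquad \alpha\in\mathbb{N}_0^d.\]
Write $d\mu=\overline{\varphi}\,d|\mu|$ with $|\varphi|=1$. For $\alpha$ in $\Gamma$ the integral equals $1$, which forces $\|\mu\|=1$ and $z^\alpha=\varphi(z)$ for $|\mu|$-almost every $z$. If $\lambda$ in $\mathbb{N}_0^d$ is given by \eqref{eq:rep}, then also $z^\lambda=\varphi(z)$ almost everywhere. Hence $\mathbf{1}_\Gamma(\lambda)=\|\mu\|=1$, and $\Gamma$ is full.
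\end{proof}

\section{Contractive projection sets for \texorpdfstring{$H^p(\mathbb{T}^d)$}{Hp(Td)} with \texorpdfstring{$p$}{p} finite}\label{sec:finite}

\subsection{Overview}
In Section~\ref{subsec:reduction} we finish the proof of Theorem~\ref{thm:analytic} and deal with $k=1$. The examples in Section~\ref{subsec:examples} show that the conditions in Theorem~\ref{thm:main} are necessary. The new arguments are in Section~\ref{subsec:plane}, for $k=2$, and in Section~\ref{subsec:codim}, for $d=k=2$ and $d=k=3$.

For a vector $u$, we write $u\geq0$ if all its coordinates are non-negative and $u>0$ if all of them are positive. The standard basis of $\mathbb{R}^d$ is $e_1,\ldots,e_d$, and $\Gamma-\Gamma$ is the set of differences of points of $\Gamma$.

\subsection{Reduction to \texorpdfstring{$n$}{n}-closed sets, and two simple lemmas}\label{subsec:reduction}
We use the variational condition behind \cite[Lem.~3.1]{BOS}. Following \cite[Sec.~2]{FGL2}, we test it on functions that have no zeros and depend on several complex parameters.

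\begin{lemma}\label{lem:variation}
Let $n\geq1$ and $1\leq p<\infty$, with $p\neq2,4,\ldots,2n$. Then every contractive projection set $\Gamma$ for $H^p(\mathbb{T}^d)$ is $n$-closed.
\end{lemma}

\begin{proof}
Suppose that the point $\lambda$ in \eqref{eq:rep} lies in $\mathbb{N}_0^d\setminus\Gamma$. For $s$ and $t$ near the origin of $\mathbb{C}^n$, put
\[g(z):=\sum_{j=1}^n\big(s_jz^{\alpha_j-\alpha_0}+t_jz^{\beta_j-\alpha_0}\big)\qquad\text{and}\qquad f(z):=z^{\alpha_0}(1+g(z)).\]
Then $f$ has no zeros on $\mathbb{T}^d$, and $P_\Gamma(f+cz^\lambda)=f$ for every complex $c$. Consequently,
\[0\leq\|f+cz^\lambda\|_p^p-\|f\|_p^p=p\mre\bigg(\overline{c}\int_{\mathbb{T}^d}|f|^{p-2}f\,z^{-\lambda}\,dm_d\bigg)+O(|c|^2)\]
as $c\to0$, so the integral vanishes. In other words,
\[\int_{\mathbb{T}^d}(1+g)^{p/2}\,(1+\overline{g})^{p/2-1}\,z^{\alpha_0-\lambda}\,dm_d=0\]
for all small $s$ and $t$. The first factor is holomorphic in $(s,t)$ and the second is antiholomorphic. We differentiate once with respect to each of $s_1,\ldots,s_n,\overline{t_1},\ldots,\overline{t_n}$ and set $s=t=0$. The powers of $z$ cancel by \eqref{eq:rep}, and we are left with
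\[(n!)^2\binom{p/2}{n}\binom{p/2-1}{n}=0.\]
This means that $p/2$ is one of $1,\ldots,n$, contrary to assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic} for $p<\infty$]
Lemma~\ref{lem:variation} gives (a) and one implication in (b). For the other, let $\Gamma$ be $n$-closed and $p=2(n+1)$. Take an analytic polynomial $f$ and put $g:=P_\Gamma f$. The frequencies of $G:=g^{n+1}\overline{g}^{\,n}$ are of the form \eqref{eq:rep}, and those of $f-g$ lie in $\mathbb{N}_0^d\setminus\Gamma$. These two functions are therefore orthogonal, and H\"older's inequality yields
\[\|g\|_p^p=\int_{\mathbb{T}^d}g\,\overline{G}\,dm_d=\int_{\mathbb{T}^d}f\,\overline{G}\,dm_d\leq\|f\|_p\|g\|_p^{p-1}.\]
Since the analytic polynomials are dense in $H^p(\mathbb{T}^d)$, the proof is complete.
\end{proof}

To say that $\Gamma$ is $1$-closed is to say that a walk which starts in $\Gamma$ and takes its steps from $\Gamma-\Gamma$ stays in $\Gamma$ as long as it stays in $\mathbb{N}_0^d$. We draw two conclusions from this, which are essentially \cite[Lem.~3.2 and Lem.~3.3]{BOS}.

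\begin{lemma}\label{lem:line}
A $1$-closed set $\Gamma$ of dimension $1$ is full.
\end{lemma}

\begin{proof}
If $\alpha,\beta,\gamma$ are consecutive points of $\Gamma$ along its line, then $\alpha+\gamma-\beta$ lies strictly between $\alpha$ and $\gamma$. It thus belongs to $\Gamma$ and must equal $\beta$. So the points of $\Gamma$ are equally spaced, and $\Lambda(\Gamma)=\alpha+\mathbb{Z}u$ with $\alpha$ in $\Gamma$ and $u$ in $\Gamma-\Gamma$. By convexity, we can walk from $\alpha$ to any point of $\Lambda(\Gamma)\cap\mathbb{N}_0^d$ by steps $\pm u$ without leaving $\mathbb{N}_0^d$.
\end{proof}

\begin{lemma}\label{lem:walk}
Let $\Gamma$ be $1$-closed and let $u$ be in $\Gamma-\Gamma$. If $u\geq0$, then $\Gamma+u\subseteq\Gamma$. If $u>0$, then $\Gamma$ is full.
\end{lemma}

\begin{proof}
The first claim is immediate. For the second, let $\lambda\geq0$ be given by \eqref{eq:rep}. Starting at $\alpha_0$, take $m$ steps $u$, then the steps $\alpha_j-\beta_j$, and finally $m$ steps $-u$. The walk ends at $\lambda$, and it stays in $\mathbb{N}_0^d$ if $m$ is large.
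\end{proof}

\subsection{Examples}\label{subsec:examples}
The sets below are those of \cite[Sec.~3.3]{BOS}. In the second example we give up the optimal value of a parameter, which reduces the verification to a few lines.

\begin{example}\label{ex:three}
Let $M\geq3$ and $e:=(1,1,1)$. Every non-empty subset of
\[\{Me_1,Me_2,Me_3,e\}\]
is $1$-closed. Indeed, take $\alpha,\beta,\gamma$ in this set with $\gamma\neq\alpha,\beta$. If $\gamma=Me_j$, then the $j$th coordinate of $\alpha+\beta-\gamma$ is at most $2-M<0$. If $\gamma=e$, then $\alpha+\beta$ has a zero coordinate, so $\alpha+\beta-\gamma$ again has a negative one.

In particular, $\{3e_1,3e_2,e\}$ and $\{4e_1,4e_2,4e_3,e\}$ are $1$-closed subsets of $\mathbb{N}_0^3$ of dimension $2$ and $3$. Neither is full, since they omit respectively
\[e+(e-3e_1)+(e-3e_2)=3e_3\qquad\text{and}\qquad 4e_1+(4e_2-e)+(4e_3-e)=2e.\]
\end{example}

\begin{example}\label{ex:four}
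Given $n\geq0$, put $M:=n+2$ and
\[\alpha:=(M-1,1,0,1),\qquad\beta:=(M,0,1,0),\qquad\gamma_j:=Me_j.\]
We claim that $\Gamma:=\{\alpha,\beta,\gamma_3,\gamma_4\}$ and $\Gamma':=\Gamma\cup\{\gamma_2\}$ are $n$-closed. For either set, a point of the form \eqref{eq:rep} can be written as
\[\lambda=a\alpha+b\beta+c_2\gamma_2+c_3\gamma_3+c_4\gamma_4=M(c_1,c_2,c_3,c_4)+(-a,a,b,a).\]
Here $c_1:=a+b$, the integers $c_1,\ldots,c_4$ have sum $1$, and $|a|,|b|\leq n+1<M$. Moreover, $c_2=0$ in the case of $\Gamma$. If $\lambda\geq0$, then no $c_i$ is negative, so $(c_1,c_2,c_3,c_4)=e_j$ for some $j$. If $j=1$, then $a,b\geq0$ and $a+b=1$, so $\lambda$ is $\alpha$ or $\beta$. If $j>1$, then $\lambda=\gamma_j+a(-1,1,-1,1)$. The last term has two negative coordinates unless $a=0$, so $\lambda=\gamma_j$. This proves the claim.

Neither set is full, because both omit
\[\eta:=M\alpha-(M-1)\beta+\gamma_3-\gamma_4=(0,M,1,0).\]
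The four points of $\Gamma$ are linearly independent, so their affine span has dimension $3$ and avoids the origin. The affine span of $\Gamma'$ contains $\gamma_3+M(\gamma_2-\eta)=0$, and hence has dimension $4$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}: Necessity]
Call $(d,k)$ \emph{$n$-exceptional} if $\mathbb{N}_0^d$ has a $k$-dimensional subset $\Gamma$ that is $n$-closed but not full. By Theorem~\ref{thm:analytic}~(b), the contractive restriction property of dimension $k$ then fails for $H^{2(n+1)}(\mathbb{T}^d)$. The sets $\Gamma\times\{0\}$ and $\Gamma\times\mathbb{N}_0$ are again $n$-closed and not full, so $(d+1,k)$ and $(d+1,k+1)$ are $n$-exceptional whenever $(d,k)$ is.

The set $\{0,1\}$ shows that $(1,1)$, and hence every pair, is $0$-exceptional. By Example~\ref{ex:three}, the pairs $(3,2)$ and $(3,3)$ are $1$-exceptional, and hence so are all pairs in (b). By Example~\ref{ex:four}, the pairs $(4,3)$ and $(4,4)$ are $n$-exceptional for every $n$, and hence so are all pairs in (c).
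\end{proof}

\subsection{Two-dimensional \texorpdfstring{$2$}{2}-closed sets}\label{subsec:plane}
As in \cite[Sec.~3.4]{BOS}, we first consider a coset generated by three points and then reduce the general case to this one. The first step elaborates on the familiar fact that two lattice points of the same parity have a lattice point as their midpoint.

\begin{lemma}\label{lem:halving}
Let $\Gamma$ be $2$-closed and let $\alpha,\beta,\gamma$ be points of $\Gamma$, not necessarily distinct. If $a,b,c$ are integers with sum $1$ and $\lambda:=a\alpha+b\beta+c\gamma\geq0$, then $\lambda$ is in $\Gamma$.
\end{lemma}

\begin{proof}
We use induction on $N:=|a|+|b|+|c|$. If $N\leq3$, then $\lambda$ has the form \eqref{eq:rep} with $n=1$, and we are done. Let $N>3$. Either one or all three of the coefficients are odd.

If only one is odd, say $a$, put
\[\xi:=\frac{\lambda+\alpha}{2}=\frac{a+1}{2}\,\alpha+\frac{b}{2}\,\beta+\frac{c}{2}\,\gamma.\]
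Clearly $\xi\geq0$. If all three are odd, arrange that $|a|\geq|b|,|c|$, and put
\[\xi:=\frac{\lambda-\alpha+\beta+\gamma}{2}=\frac{a-1}{2}\,\alpha+\frac{b+1}{2}\,\beta+\frac{c+1}{2}\,\gamma.\]
Substituting $\alpha=(\lambda-b\beta-c\gamma)/a$, we find that
\[2\xi=\Big(1-\frac1a\Big)\lambda+\Big(1+\frac ba\Big)\beta+\Big(1+\frac ca\Big)\gamma\geq0.\]

In both cases, the coefficients of $\xi$ with respect to $\alpha,\beta,\gamma$ are integers with sum $1$, and their absolute values add up to at most $(N+3)/2<N$. Thus $\xi$ is in $\Gamma$ by the induction hypothesis. Since $\lambda$ equals $\xi+(\xi-\alpha)$ in the first case and $\alpha+(\xi-\beta)+(\xi-\gamma)$ in the second, it is in $\Gamma$ as well.
\end{proof}

The second step is a descent on the number of lattice points in a convex hull. A descent of this kind, together with relations between sums of two or three lattice points in the plane, is used for a different problem in \cite[Sec.~4]{KNT}.

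\begin{lemma}\label{lem:exchange}
Let $A$ be a set of four coplanar points in a $2$-closed set $\Gamma$. Then $\Lambda(A)=\Lambda(B)$ for some set $B$ of three points of $\Gamma$.
\end{lemma}

\begin{proof}
We claim that the points of $A$ can be labeled $\alpha,\beta,\gamma,\delta$ so that $\alpha$ is a vertex of $\conv A$ and one of the points
\begin{equation}\label{eq:moves}
2\delta-\alpha,\qquad \alpha+\beta+\gamma-2\delta,\qquad \beta+\gamma-\alpha
\end{equation}
lies in $\conv\{\beta,\gamma,\delta\}$.

Suppose first that some point $\delta$ of $A$ is not a vertex. Then $\delta=a\alpha+b\beta+c\gamma$ is a convex combination of the other three in which only vertices have positive weight. Choose the labels so that $a\geq b,c$. Then $\alpha$ is a vertex, and
\begin{align*}
2\delta-\alpha&=\Big(2-\frac1a\Big)\delta+\frac ba\,\beta+\frac ca\,\gamma,\\
\alpha+\beta+\gamma-2\delta&=\Big(\frac1a-2\Big)\delta+\Big(1-\frac ba\Big)\beta+\Big(1-\frac ca\Big)\gamma.
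\end{align*}
The first is a convex combination if $a\geq1/2$, and the second if $a\leq1/2$. Suppose next that all four points are vertices. The diagonals of the quadrilateral meet, which gives an equality $a\alpha+(1-a)\delta=b\beta+c\gamma$ between convex combinations. Choose the labels so that $a$ is the largest of the four weights. Then
\[\beta+\gamma-\alpha=\Big(\frac1a-1\Big)\delta+\Big(1-\frac ba\Big)\beta+\Big(1-\frac ca\Big)\gamma\]
is a convex combination, and the claim follows.

Let $\alpha'$ be the point in \eqref{eq:moves} provided by the claim, and put $A':=\{\alpha',\beta,\gamma,\delta\}$. We have $\alpha'\geq0$ by convexity, so $\alpha'$ is in $\Gamma$. Since $\alpha$ has coefficient $\pm1$ in \eqref{eq:moves}, we can solve for it and conclude that $\Lambda(A')=\Lambda(A)$. Finally, $\conv A'$ is contained in $\conv A$ and omits the vertex $\alpha$, so it contains fewer lattice points. As long as $A'$ has four elements we may repeat the exchange, and we must therefore arrive at a set with three.
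\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geometric}~(b) for $k=2$]
Subgroups of $\mathbb{Z}^d$ are finitely generated, so $\Lambda(\Gamma)=\Lambda(S)$ for a finite subset $S$ of $\Gamma$. Take $S$ with as few points as possible. It has at most three, for otherwise Lemma~\ref{lem:exchange} would let us replace four of them by three. Lemma~\ref{lem:halving} now shows that $\Lambda(\Gamma)\cap\mathbb{N}_0^d\subseteq\Gamma$.
\end{proof}

\subsection{Sets of maximal dimension in \texorpdfstring{$\mathbb{N}_0^2$}{N02} and \texorpdfstring{$\mathbb{N}_0^3$}{N03}}\label{subsec:codim}
In view of Lemma~\ref{lem:walk}, we look for a vector $u>0$ in $\Gamma-\Gamma$. Its existence will be deduced from the next lemma. The dimension enters through the fact that if $d\leq3$ and $u$ is in $\mathbb{R}^d$, then $u$ or $-u$ has at most one negative coordinate. This fails for the vector $(-1,1,-1,1)$ in Example~\ref{ex:four}.

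\begin{lemma}\label{lem:infinite}
Let $d=2$ or $d=3$. Every $(d-1)$-closed subset $\Gamma$ of $\mathbb{N}_0^d$ of dimension $d$ is infinite.
\end{lemma}

\begin{proof}
Suppose that $\Gamma$ is finite. In this proof, subscripts denote coordinates. For $j=1,\ldots,d$, choose a point $\alpha^{(j)}$ of $\Gamma$ whose $j$th coordinate is maximal. These points need not be distinct, but in any case there is a non-constant affine function $h\colon\mathbb{R}^d\to\mathbb{R}$ that vanishes at all of them. Let $\beta$ and $\gamma$ be points where $h$ attains its maximum and its minimum on $\Gamma$. Since $\Gamma$ has dimension $d$, we have $h(\beta)>h(\gamma)$.

Replacing $h$ by $-h$ interchanges $\beta$ and $\gamma$, so we may assume that all coordinates of $\beta-\gamma$ are non-negative, except possibly the $j$th. As $\alpha^{(j)}_j\geq\gamma_j$, the point $\alpha^{(j)}+\beta-\gamma$ lies in $\mathbb{N}_0^d$, and hence in $\Gamma$. Evaluating $h$ there gives $h(\beta)-h(\gamma)\leq h(\beta)$. It follows that
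\begin{equation}\label{eq:slab}
0\leq h\leq h(\beta)\quad\text{on }\Gamma,\qquad\text{and}\qquad h(\beta)>0.
\end{equation}
If $d=2$, then $\alpha^{(1)}+\alpha^{(2)}-\beta\geq0$ by the choice of the $\alpha^{(j)}$. This is a point of $\Gamma$ at which $h$ is negative, contradicting \eqref{eq:slab}.

Let $d=3$, and let $(i,j,l)$ be any permutation of $(1,2,3)$. At the points
\[\alpha^{(i)}+\alpha^{(j)}-\beta,\qquad 2\beta-\alpha^{(j)},\qquad \alpha^{(1)}+\alpha^{(2)}+\alpha^{(3)}-2\beta,\]
the function $h$ takes the values $-h(\beta)$, $2h(\beta)$, and $-2h(\beta)$. By \eqref{eq:slab}, none of these points is in $\Gamma$. Since $\Gamma$ is $2$-closed, each of them has a negative coordinate. For the first point this can only be the $l$th, so
\[\beta_l>\alpha^{(j)}_l\qquad\text{whenever }l\neq j.\]
For the second point it can therefore only be the $j$th, so
\[2\beta_j<\alpha^{(j)}_j\qquad\text{for }j=1,2,3.\]
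But then the third point has no negative coordinate, a contradiction.
\end{proof}

\begin{lemma}\label{lem:positive}
Let $1\leq d\leq3$ and let $\Gamma$ be a $1$-closed subset of $\mathbb{N}_0^d$ of dimension $d$. If $d=3$, assume also that $\Gamma$ is $2$-closed. Then $\Gamma-\Gamma$ contains a vector with all coordinates positive.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=1$ being trivial. For $d\geq2$, Lemma~\ref{lem:infinite} provides an infinite sequence of distinct points of $\Gamma$. Every sequence in $\mathbb{N}_0$ has a non-decreasing subsequence, so we may assume that each coordinate is non-decreasing (this is Dickson's lemma \cite{Dickson}). Hence $\Gamma-\Gamma$ contains a nonzero vector $u\geq0$, and $\Gamma+mu\subseteq\Gamma$ for all $m$ in $\mathbb{N}_0$ by Lemma~\ref{lem:walk}.

If $u>0$, we are done. Otherwise, let $\pi\colon\mathbb{R}^d\to\mathbb{R}^r$ be the projection onto the coordinates in which $u$ vanishes. Then $1\leq r\leq d-1\leq2$, and $\pi(\Gamma)$ has dimension $r$. It is also $1$-closed: if $\alpha,\beta,\gamma$ are in $\Gamma$ and $\pi(\alpha+\beta-\gamma)\geq0$, then for large $m$ the point $(\alpha+mu)+\beta-\gamma$ lies in $\mathbb{N}_0^d$, hence in $\Gamma$, and its projection is $\pi(\alpha+\beta-\gamma)$. By the induction hypothesis, there are $\alpha$ and $\beta$ in $\Gamma$ with $\pi(\alpha-\beta)>0$. For large $m$, the vector $(\alpha+mu)-\beta$ is as required.
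\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geometric}: Remaining cases]
The case $k=1$ is Lemma~\ref{lem:line}. The cases $d=k=2$ and $d=k=3$ follow from Lemma~\ref{lem:positive} and Lemma~\ref{lem:walk}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: Sufficiency]
Let $\Gamma$ be a $k$-dimensional contractive projection set for $H^p(\mathbb{T}^d)$. If $p$ is not an even integer, then $\Gamma$ is full by Theorem~\ref{thm:analytic}~(a). There remain the even integers $p\geq4$ in case (a) and $p\geq6$ in case (b). By Theorem~\ref{thm:analytic}~(b), the set $\Gamma$ is then $1$-closed and $2$-closed, respectively, so it is full by Theorem~\ref{thm:geometric}.
\end{proof}

\end{document}
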